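\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\Bo{B^{\circ}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Infinite Dimensional Lipschitz Manifolds]
{Smoothing and Classification of Lipschitz Manifolds with Infinite Dimensional Model Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Separable manifolds modelled on Hilbert space, whose transition maps are only locally Lipschitz, are studied. Every such manifold is shown to be locally bi-Lipschitz homeomorphic to an open subset of the model space, and every homotopy equivalence between two of them is shown to be homotopic to a locally bi-Lipschitz homeomorphism. The same results are obtained for the models $\ell_p$, $1<p<\infty$. The main tools are a stability theorem and the stable triviality of the Lipschitz tangent microbundle. Thus, unlike in finite dimensions, every Lipschitz Hilbert manifold has a compatible smooth structure, which is unique up to diffeomorphism.
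\end{abstract}

\maketitle

\section{\bf Introduction}

The theory of infinite dimensional manifolds asks how much of a manifold is determined by its homotopy type. For separable manifolds modelled on $\ell_2$, the answer has been known in the smooth and in the topological category since 1970. By the work of Moulis \cite{Mou68}, Burghelea and Kuiper \cite{BK69}, and Eells and Elworthy \cite{EE70}, a smooth Hilbert manifold is diffeomorphic to an open subset of $\ell_2$, and homotopy equivalent smooth Hilbert manifolds are diffeomorphic. Henderson \cite{Hen70a} proved the topological counterparts, using the stability theorem of Anderson and Schori \cite{AS69}, which states that $M\times\ell_2$ is homeomorphic to $M$.

Between these two categories lies the Lipschitz one (cf.\ Luukkainen and V\"ais\"al\"a \cite{LV77}). A {\it lipeomorphism} is a bijection which is locally Lipschitz together with its inverse. A {\it Lipschitz manifold} modelled on a Banach space $E$ is a separable metrizable space with an atlas of charts $\phi_i$, mapping open sets $U_i$ homeomorphically onto open subsets of $E$, such that all the maps
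\begin{equation}\label{Etr}
  \phi_j\circ\phi_i^{-1}:\phi_i(U_i\cap U_j)\to\phi_j(U_i\cap U_j)
\end{equation}
are lipeomorphisms. There are two basic problems about these objects. The {\it smoothing problem} asks whether there is a smooth atlas which is Lipschitz compatible with the given one. The {\it uniqueness problem} asks whether homeomorphic Lipschitz manifolds are lipeomorphic.

When $E=\R^n$ and $n\neq4$, Sullivan \cite{Sul79} proved that every topological manifold carries a unique Lipschitz structure. Hence Kervaire's example \cite{Ker60} gives a Lipschitz manifold which cannot be smoothed. For $n=4$, uniqueness fails by a result of Donaldson and Sullivan \cite{DS89}. Lipschitz structures on compact Hilbert cube manifolds were constructed by Luukkainen \cite{Luu85}. For $E=\ell_2$ both problems have, to our knowledge, remained open. Henderson's theorem does not settle them, because the smooth structure it provides need not be compatible with the Lipschitz atlas.

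Progress was made recently on the Lipschitz geometry of the model space itself. Zhang \cite{Zha26} showed that $\ell_p$, for $1<p<\infty$ and $p\ne2$, is bi-Lipschitz homeomorphic to a closed half-space in such a way that the boundary corresponds to a subspace of infinite codimension. It follows that the unit ball and the unit sphere are bi-Lipschitz homeomorphic. For $p=2$, the latter result is attributed in \cite{Zha26} to Hamad.

In passing from the model space to arbitrary Lipschitz manifolds, two difficulties arise. The first is that the maps \eqref{Etr} need not be differentiable, so there is no tangent bundle to which Kuiper's theorem \cite{Kui65} could be applied. Following Henderson \cite{Hen70b}, we use the tangent microbundle instead, that is, we replace the derivative of a transition map $g$ by the family of germs
\begin{equation}\label{Egerm}
  k_x(w):=g(x+w)-g(x).
\end{equation}
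However, the infinite product $k_x\times k_x^{-1}\times k_x\times\cdots$ in the usual triviality proof need not be Lipschitz in $x$. We handle this by extending the germs \eqref{Egerm} to maps which are self-similar near infinity, and by placing the $n$th factor at the scale $2^{-n}$.

The second difficulty is that this argument gives information only about $M\times E$, and the homeomorphisms of \cite{AS69} which remove the factor $E$ come with no Lipschitz estimates. We overcome it by combining the variable products of \cite{AS69} with the half-space construction of \cite{Zha26} and the contraction principle.

Our goal is to solve both problems affirmatively for $E=\ell_p$, $1<p<\infty$. We shall prove that {\it every Lipschitz manifold modelled on $E$ is lipeomorphic to an open subset of $E$}, and that {\it every homotopy equivalence between two such manifolds is homotopic to a lipeomorphism}. For $p\neq2$ two statements of the preprint \cite{Zha26} are quoted. For $p=2$ these are proved here, and only classical results are used.

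Section 2 collects auxiliary facts. Section 3 presents the half-space construction in the form that we need. The stability theorem is proved in Section 4, and the stable triviality of the tangent microbundle in Section 5. They are combined in Section 6 to give the open embedding theorem (Theorem \ref{Topen}) and the smoothing theorem. The classification (Theorem \ref{Tclass}) is obtained in Section 7.

\section{\bf Auxiliary Results}

Throughout, $1<p<\infty$, $E$ is the real space $\ell_p$, and $B$ and $S$ are its closed unit ball and unit sphere. In any normed space, $B(r)$ and $\Bo(r)$ are the closed and open balls of radius $r$ about $0$. Unless stated otherwise, products carry the $\ell_p$-sum metric, so that $E\times E$, $\R\times E$ and $\ell_p(E)$ can be identified with $E$. We write LIP for locally Lipschitz and $\approx$ for lipeomorphic. A {\it bi-Lipschitz map} is a bijection which is Lipschitz in both directions. A {\it Lipschitz isotopy} is a family of bijections $F_t$, $t\in[0,1]$, such that the maps $(t,z)\mapsto F_t^{\pm1}(z)$ are Lipschitz.

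We use two known results. By Benyamini and Sternfeld \cite{BS83}, there is a Lipschitz retraction $\Pi:B\to S$. By Bessaga \cite{Bes66} for $p=2$, and by Azagra \cite{Aza97} for all infinite dimensional Banach spaces with a Fr\'echet differentiable norm, the unit sphere is $C^1$-diffeomorphic to a closed hyperplane. In particular,
\begin{equation}\label{EBes}
  S\approx E.
\end{equation}

Every open cover of a metric space has a subordinate LIP partition of unity. Hence a function which is locally bounded below by positive constants dominates a positive LIP function. We also need the following variant. Let $\psi_n$ be continuous nonnegative functions such that the sets $\{\psi_n>3\}$ cover the space, and put
\begin{equation}\label{Ecut}
  \theta_n:=\min\big\{1,\ \psi_n,\ (3-\max_{i<n}\psi_i)^+\big\},
\end{equation}
where the empty maximum is $0$. The supports of the $\theta_n$ form a locally finite family. The interiors of the sets $\{\theta_n=1\}$ cover the space, as one sees by taking the first $n$ with $\psi_n(x)>3/2$. We call a sequence with these two properties a {\it system of cutoffs}. If the $\psi_n$ are Lipschitz or LIP, then so are the $\theta_n$.

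From now on, a {\it manifold} is a nonempty Lipschitz manifold modelled on $E$.

\begin{lemma}\label{Lemb}
Every manifold $M$ is lipeomorphic to a closed subset of $S$ which is a LIP retract of an open subset of $E$.
\end{lemma}

\begin{proof}
By \eqref{Ecut} and separability, there are charts $\phi_n:U_n\to E$ whose images contain $B$, and a system of LIP cutoffs with $\supp\theta_n\subset\phi_n^{-1}(B)$. Put
\[
  J(x):=\big(\theta_n(x),\theta_n(x)\phi_n(x)\big)_{n\in\N}\in\ell_p(\R\times E),
  \qquad j:=J/\|J\|.
\]
On the open set $O_n$ of those $u=(t_i,w_i)_{i\in\N}$ for which $t_n>0$ and $w_n/t_n\in\phi_n(U_n)$, define $r_n(u):=\phi_n^{-1}(w_n/t_n)$. The sets $O_n$ cover $j(M)$, and $r_n(j(x))=x$ whenever $j(x)\in O_n$. Hence $j$ is a lipeomorphism onto its image. If $j(x_k)\to u$, then $\|u\|=1$ and $\|w_n\|\le t_n$ for all $n$. So $u\in O_n$ for some $n$, and $x_k\to r_n(u)$. Thus $j(M)$ is closed.

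Identify $M$ with $j(M)$. On $\bigcup_nO_n$ take a system of LIP cutoffs with $\supp\vartheta_n\subset O_{k(n)}$, and put $\pi_n(u):=u+\vartheta_n(u)(r_{k(n)}(u)-u)$. These LIP maps fix $M$ pointwise. Let $x\in M$, and let $\vartheta_m=1$ near $x$. For $u$ near $x$ the point $\pi_m\cdots\pi_1(u)$ is defined and lies in $M$, so it is fixed by every $\pi_n$. Therefore $\lim_n\pi_n\cdots\pi_1$ is a LIP retraction of an open neighborhood of $M$ onto $M$.
\end{proof}

We equip $M$ with the complete metric $d$ given by this lemma. All charts are lipeomorphisms for $d$. By restricting them to small balls, rescaling, and using \eqref{Ecut}, we obtain bi-Lipschitz charts $\phi_n:U_n\to\Bo(3)$ and a system of Lipschitz cutoffs $\theta_n$ such that
\begin{equation}\label{Eatlas}
  \supp\theta_n\subset X_n:=\phi_n^{-1}(\Bo(1)),\qquad \dist(X_n,M\setminus U_n)>0.
\end{equation}

\section{\bf Collapsing a Ball to a Segment}

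For $p\neq2$, the next two lemmas are \cite[Theorem 2.9]{Zha26} and \cite[Lemma 2.4]{Zha26}, respectively. We prove them for $p=2$. The first proof uses the parallel transport map, which was studied for compact groups by Terng and Thorbergsson \cite{TT95}.

\begin{lemma}\label{Lfac}
There exist a metric space $Y$ and a bi-Lipschitz map $\beta:S\times Y\to E$.
\end{lemma}

\begin{proof}[Proof for $p=2$]
Let $\mathfrak g$ be the Hilbert space of skew-adjoint Hilbert--Schmidt operators on $E$. The space $\mathcal H:=L^2([0,1];\mathfrak g)$ is isometric to $E$. For $u\in\mathcal H$, let $g_u$ be the path of orthogonal operators which solves $g'=gu$, $g(0)=I$. Since $(g_ug_v^*)'=g_u(u-v)g_v^*$, we have $\|g_u(t)-g_v(t)\|\le\|u-v\|$, the left side being the operator norm. Put
\[
  v*u:=u+g_u^*vg_u,\qquad \bar v:=-g_vvg_v^*.
\]
Then $g_{v*u}=g_vg_u$ and $g_{\bar v}=g_v^*$. As $g_u$ determines $u$, these operations make $\mathcal H$ a group. Moreover, $\|v*u\|\le\|v\|+\|u\|$, $\|\bar v\|=\|v\|$, and
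\begin{equation}\label{Egr}
\begin{aligned}
  \|v*u-v_1*u_1\|&\le\|v-v_1\|+(1+2\|v\|)\|u-u_1\|,\\
  \|\bar v-\bar v_1\|&\le(1+2\|v\|)\|v-v_1\|.
\end{aligned}
\end{equation}

If $a,b\in S$ form an angle $\alpha\le\pi/3$, then the operator
\[
  Z(a,b):=\frac{\alpha}{\sin\alpha}\big(\langle\cdot,a\rangle b-\langle\cdot,b\rangle a\big)\in\mathfrak g
\]
satisfies $\exp(Z(a,b))a=b$. It is a bounded Lipschitz function of $(a,b)$, since $\alpha/\sin\alpha$ is a smooth function of $\langle a,b\rangle\in[1/2,1]$. We regard it as a constant function in $\mathcal H$. Fix $e\in S$ and an integer $N\ge2\Lip\Pi$. For $c\in S$, put $c_i:=\Pi(e+\frac iN(c-e))$ and
\[
  \sigma(c):=Z(c_{N-1},c_N)*\cdots*Z(c_0,c_1),\qquad R_c:=g_{\sigma(c)}(1).
\]
Then $\sigma$ is bounded and Lipschitz, and $R_ce=c$. Let $Y:=\{y\in\mathcal H\mid g_y(1)e=e\}$ and $\beta(c,y):=\sigma(c)*y$. The inverse of $\beta$ sends $u$ to $(c,\overline{\sigma(c)}*u)$, where $c=g_u(1)e$. Both maps are Lipschitz by \eqref{Egr}.
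\end{proof}

\begin{lemma}\label{Lflip}
There is a Lipschitz isotopy $F_t$ of $S\times S$ from the identity to the map $\tau(x,y):=(y,x)$.
\end{lemma}

\begin{proof}[Proof for $p=2$]
We use the orthogonal operators $R_c$ constructed above, which are Lipschitz in $c$. Let $\iota$ be a linear isometry of $E$ onto $e^\perp$. Let $\Psi$ be the bi-Lipschitz map of $S\times S$ obtained by applying
\[
  \text{first}\quad(x,y)\mapsto(x,R_{\iota x}R_{-x}^{-1}y),\qquad
  \text{then}\quad(x,y)\mapsto(R_{\Pi(\iota^*y)}^{-1}x,y).
\]
We have $\Psi(x,-x)=(e,\iota x)$. Hence, for some $\delta\in(0,1)$, it maps $N_\delta:=\{(x,y)\mid\|x+y\|<\delta\}$ into $D\times D$, where $D:=\{z\in S\mid\langle z,e\rangle\ge-1/2\}$.

Decompose $e^\perp$ into orthogonal planes. Let $V_s$ fix $e$ and rotate each of these planes by the angle $s$. Take a Lipschitz function $\chi$ equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,2]$, and put
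\[
  T_t(x,y):=(Wx,Wy),\qquad W:=R_mV_{\pi t\chi(\|x+y\|)}R_m^{-1},\qquad m:=\frac{x+y}{\|x+y\|},
\]
with $W:=I$ if $x+y=0$. The operator $W$ fixes $x+y$ and is a Lipschitz function of $(t,x+y)$. So $T_t$ is a Lipschitz isotopy with $T_0=\id$. Since $x-y\perp x+y$, we have $T_1=\tau$ off $N_\delta$.

It remains to join $k:=\Psi\tau T_1^{-1}\Psi^{-1}$ to the identity. This map is the identity off $D\times D$. Stereographic projection from $-e$ in both factors turns it into a bi-Lipschitz map of $e^\perp\times e^\perp$ which is the identity outside a ball about $0$. The Alexander isotopy $k_t(z):=tk(z/t)$, $k_0:=\id$, is then a Lipschitz isotopy which is the identity outside the same ball. It therefore transfers back to $S\times S$.
\end{proof}

The following theorem is a level preserving form of \cite[Theorem 2.1]{Zha26}. The dyadic insertion in its proof is the one used there.

\begin{theorem}\label{Tcol}
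There is a map $a:B\times E\to E$ with $a(0,x)=x$ such that $A(v,x):=(\|v\|,a(v,x))$ is a bi-Lipschitz map of $B\times E$ onto $[0,1]\times E$.
\end{theorem}

\begin{proof}
Give $Q:=S^\N$ the metric $d(q,q'):=(\sum_n2^{-np}\|q_n-q_n'\|^p)^{1/p}$. Let $y_0$ be the second coordinate of $\beta^{-1}(0)$. Let $Y'$ consist of the sequences in $Y$ with $\sum_n2^{-np}d(y_n,y_0)^p<\infty$, with the analogous metric. Then $(q,y)\mapsto(2^{-n}\beta(q_n,y_n))_n$ is a bi-Lipschitz map of $Q\times Y'$ onto $\ell_p(E)$. So it suffices to construct $A:B\times Q\to[0,1]\times Q$ with the stated properties.

Put $a(0,q):=q$. For $c\in S$, an integer $m\ge0$ and $2^{-m-1}\le r\le2^{-m}$, put
\[
  a(rc,q):=\big(q_1,\dots,q_m,F_t(c,q_{m+1}),q_{m+2},\dots\big),\qquad t:=2-2^{m+1}r,
\]
where $F_t(c,q_{m+1})$ occupies two places. Since $F_0=\id$ and $F_1=\tau$, the formulas agree at the dyadic radii, and $A$ is a bijection. On the $m$th shell, $\|rc-r'c'\|$ is comparable to $2^{-m}(|t-t'|+\|c-c'\|)$. Hence $A$ is bi-Lipschitz there with constants independent of $m$. Also, $d(a(v,q),q)\le C\|v\|$.

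Consider two points with radii $r\ge r'$. If $r<2r'$, they lie in the same or in adjacent shells, and we can pass through a point of the common boundary. If $r\ge2r'$, both their distance and the distance of their images are comparable to $r+d(q,q')$. Thus $A$ is bi-Lipschitz.
\end{proof}

\section{\bf The Stability Theorem}

For a metric space $Z$ and a function $\rho:Z\to[0,\infty)$, define the variable product
\[
  Z[\rho]:=\{(x,v)\in Z\times E\mid\|v\|=\rho(x)\}.
\]
Its fiber is a point where $\rho$ vanishes, and a sphere elsewhere.

\begin{lemma}\label{Lfat}
Let $\rho,\rho':E\to[0,\infty)$ be bounded and Lipschitz, and let $\eps>0$. Then there is a bi-Lipschitz map $h:E[\rho]\to E[\rho']$ which changes the first coordinate by at most $\eps$, and which fixes every $(x,v)$ with $\rho(x)=\rho'(x)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $A$ and $A^{-1}$. Choose $s>0$ so that $s\rho\le1$, $s\Lambda\rho\le\eps/2$ and $s\Lambda\Lip\rho\le1/2$, and so that the same holds for $\rho'$. Define the Lipschitz map $h_\rho:E[\rho]\to E$ by $h_\rho(x,v):=a(sv,x)$. Then $\|h_\rho(x,v)-x\|\le\eps/2$.

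Write $A^{-1}=(V,X)$. A point $(x,v)$ belongs to $E[\rho]$ and is mapped to $z$ if and only if $(sv,x)=A^{-1}(r,z)$ for a solution $r\in[0,1]$ of
\[
  r=s\rho(X(r,z)).
\]
The right side is a $\frac12$-contraction of $[0,1]$ in $r$, and it is Lipschitz in $z$. So there is exactly one solution, and it is a Lipschitz function of $z$. Hence $h_\rho$ is bi-Lipschitz. The map $h_{\rho'}$ is given by the same formula, and therefore $h:=h_{\rho'}^{-1}h_\rho$ has the required properties.
\end{proof}

\begin{theorem}\label{Tstab}
For every manifold $M$, the projection $M\times E\to M$ is homotopic to a lipeomorphism.
\end{theorem}

\begin{proof}
Take charts and cutoffs as in \eqref{Eatlas}. Put $\sigma_n:=\sum_{i\le n}\theta_i$ and $\sigma:=\sum_i\theta_i$. The function $\sigma$ is LIP and positive, so $M[\sigma]\approx M\times S\approx M\times E$ by maps preserving the first coordinate. Also, $M[\sigma_0]=M$.

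Fix $n\ge1$. Extend $\sigma_{n-1}\circ\phi_n^{-1}$ to a bounded nonnegative Lipschitz function $\rho$ on $E$. Let $\rho':=\rho+\theta_n\circ\phi_n^{-1}$, the last term being extended by zero. The map of Lemma \ref{Lfat} is the identity over $\{\rho=\rho'\}$. Being a bijection, it sends the part over $\{\rho\ne\rho'\}\subset\Bo(1)$ onto the part over the same set. Transferring it by $\phi_n$, we obtain a lipeomorphism
\[
  h_n:M[\sigma_{n-1}]\to M[\sigma_n]
\]
which is the identity over $\{\theta_n=0\}$. By the choice of $\eps$, we may assume that it changes the first coordinate by at most $2^{-n}$.

Let $H_n:=h_n\cdots h_1$, and let $b_n:M\to M$ be its first coordinate, with $b_0:=\id$. As $M$ is complete, $b_n(x)$ converges for every $x$. Its limit has an open neighborhood $G$ on which all but finitely many $\theta_n$ vanish. Choose $N$ so that $b_N(x)\in G$ and $\theta_n=0$ on $G$ for $n>N$. Then $H_n=H_N$ on the neighborhood $b_N^{-1}(G)$ of $x$ for all $n\ge N$. Consequently, $H:=\lim_nH_n$ is a LIP map from $M$ to $M[\sigma]$.

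Conversely, let $G$ be any open set on which $\theta_n=0$ for $n>N$. Over $G$, we have $M[\sigma]=M[\sigma_n]$ and $H_n^{-1}=H_N^{-1}$ for $n\ge N$. These maps define a LIP inverse of $H$.

Finally, $b_{n-1}$ and $b_n$ are homotopic along segments in the chart $\phi_n$, by a homotopy which is stationary where they agree. Near each point, only finitely many of these homotopies are not stationary. Their concatenation joins the identity to the first coordinate of $H$. Hence $H^{-1}$ is homotopic to the projection.
\end{proof}

\section{\bf Stable Triviality of the Tangent Microbundle}

Let $X$, $P$, $P'$ be metric spaces, and let $s:X\to P$ and $s':X\to P'$ be Lipschitz. A {\it uniform germ} from $(P,s)$ to $(P',s')$ over $X$ is a Lipschitz map $(x,y)\mapsto f_x(y)\in P'$, defined for some $\delta>0$ on
\[
  \{(x,y)\in X\times P\mid d(y,s(x))<\delta\},
\]
such that $f_x(s(x))=s'(x)$. Two such maps are identified if they agree for some smaller $\delta$. Uniform germs can be composed, and the invertible ones are called {\it isomorphisms}. A normed space is always taken with $s=0$.

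Suppose that $X$ has a finite cover such that, for some $\eta>0$, any two points at distance less than $\eta$ lie in a common member. Then isomorphisms over the members which agree over the intersections glue to an isomorphism over $X$. Indeed, the Lipschitz condition is clear for $d(x,x')<\eta$. For $d(x,x')\ge\eta$, it follows from the boundedness of $d(f_x(y),s'(x))$.

The next lemma is a version, with a growth estimate, of the classical extension of germs by infinite repetition (cf.\ Kister \cite{Kis64}, and Gauld and V\"ais\"al\"a \cite{GV79}).

\begin{lemma}\label{Lext}
Every automorphism $k$ of a Banach space $F$ over $X$ is represented by a family of bijections $K_x:F\to F$ such that, for some constant $C$,
\begin{equation}\label{Egrow}
  \|K_x^{\pm1}(w)-K_{x'}^{\pm1}(w')\|\le C\|w-w'\|+C\,d(x,x')(1+\|w\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $l$ be the inverse germ, and let $L\ge1$ be a Lipschitz constant of all $k_x$ and $l_x$. After conjugating by a dilation, we may assume that they are defined on $B(L)$ and that $l_xk_x=k_xl_x=\id$ on $B(1)$. Put $\eps:=1/(4L^2)$. Choose bi-Lipschitz maps $\xi$ and $\eta$ of $F$, of the form $w\mapsto\gamma(\|w\|)w/\|w\|$ with $\gamma$ increasing and piecewise linear, such that
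\begin{align*}
  \xi(w)&=\eps w\ \text{ if }\|w\|\le\tfrac1{4L}, & \xi(w)&=w\ \text{ if }\|w\|\ge\tfrac1{2L},\\
  \eta(w)&=w\ \text{ if }\|w\|\le\tfrac\eps2, & \eta(w)&=\eps w\ \text{ if }\|w\|\ge1.
\end{align*}
The maps $l_x\xi^{\pm1}k_x$ are mutually inverse self-maps of $B(1)$ which fix all $w$ with $\|w\|\ge1/2$. Extend them by the identity to maps $\xi_x^{\pm1}$ of $F$, and put $T_x:=\xi_x\eta$. Then $T_x^{\pm1}(w)$ is Lipschitz in $(x,w)$.

On $B(\eps)$ we have $\xi_x(w)=l_x(\eps k_x(w))$, and so $\|\xi_x(w)\|\le\|w\|/4$. Therefore
\[
  T_x(w)=\eps w\ \text{ if }\|w\|\ge1/\eps,\qquad
  T_x(B(1/\eps))=B(1),\qquad T_x(B(1))\subset B(\eps/4),
\]
and $k_xT_x=\eps k_x$ on $B(\eps/2)$. It follows that the expressions
\[
  K_x(w):=\eps^{-n}k_x(T_x^n(w)),\qquad K_x^{-1}(z):=T_x^{-n}(l_x(\eps^nz))
\]
do not depend on $n$ once $n$ is large. They define mutually inverse maps, and $K_x=k_x$ on $B(\eps/2)$. On a bounded set one $n$ serves for all $x$, so both maps are Lipschitz on $X\times B(R)$ for every $R$.

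If $\|w\|\ge1/\eps$, then $K_x(w)=\eps^{-1}K_x(\eps w)$. The sets $K_x(B(1/\eps))$ are uniformly bounded, so $K_x^{-1}$ satisfies the same identity outside a fixed ball. Iterating these identities reduces any $w$ to a fixed ball. This leaves the local Lipschitz constant in $w$ unchanged, and it multiplies the Lipschitz constant in $x$ by at most a constant times $1+\|w\|$. This proves \eqref{Egrow}.
\end{proof}

Now we adapt the infinite product argument of \cite{Kui65} by rescaling its factors.

\begin{proposition}\label{Psw}
Let $k$ be an automorphism of a Banach space $F$ over $X$. Then there is an automorphism $\tilde k$ of $F\times\ell_p(F)$ over $X\times[0,1]$ such that $\tilde k_{x,0}=k_x\times\id$ and $\tilde k_{x,1}=\id$ as uniform germs over $X$.
\end{proposition}

\begin{proof}
With $K_x$ from Lemma \ref{Lext}, define
\[
  f_n(w):=2^{-n}K_x^{(-1)^n}(2^nw)\qquad(n\ge0),
\]
suppressing $x$ in the notation. The maps $f_n$ satisfy \eqref{Egrow} with $2^{-n}+\|w\|$ in place of $1+\|w\|$, and $f_{n+1}(w)=\frac12f_n^{-1}(2w)$. On $F\times F$, consider the invertible linear maps
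\[
  P_t(w,z):=\big(w\cos\tfrac{\pi t}2+2z\sin\tfrac{\pi t}2,\ -\tfrac12w\sin\tfrac{\pi t}2+z\cos\tfrac{\pi t}2\big)
\]
and the bijections
\[
  C_{n,t}:=(f_n\times\id)\,P_t^{-1}\,(f_n^{-1}\times\id)\,P_t.
\]
Then $C_{n,0}=\id$, and $P_1(w,z)=(2z,-w/2)$ gives $C_{n,1}=f_n\times f_{n+1}$. All four factors fix $0$ and are uniformly bi-Lipschitz. Hence, when $(x,t,\zeta)$ is replaced by $(x',t',\zeta')$, the value $C_{n,t}^{\pm1}(\zeta)$ changes by at most
\begin{equation}\label{Esum}
  C'\|\zeta-\zeta'\|+C'\big(d(x,x')+|t-t'|\big)\big(2^{-n}+\|\zeta\|\big),
\end{equation}
where $C'$ does not depend on $n$. Index the coordinates of $F\times\ell_p(F)$ by $n\ge0$, let $C_{n,t}$ act on the coordinates $n$ and $n+1$, and put
\[
  G_t:=C_{0,t}\times C_{2,t}\times\cdots,\qquad G_t':=\id\times C_{1,t}\times C_{3,t}\times\cdots.
\]
Taking the $\ell_p$-sum of \eqref{Esum}, we see that these bijections satisfy \eqref{Egrow} over $X\times[0,1]$. Since $G_0=G_0'=\id$ and $G_1(G_1')^{-1}=K_x\times\id$, we can take $\tilde k_{x,t}:=G_{1-t}(G'_{1-t})^{-1}$.
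\end{proof}

\begin{theorem}\label{Ttriv}
For every manifold $M$, there exist an open neighborhood $\Omega$ of $\{(x,x,0)\mid x\in M\}$ in $M\times M\times E$ and a map $\Phi:\Omega\to E$ such that $\Phi(x,x,0)=0$ and
\[
  \hat\Phi(x,y,v):=(x,\Phi(x,y,v))
\]
is a lipeomorphism of $\Omega$ onto an open subset of $M\times E$.
\end{theorem}

\begin{proof}
Take charts and cutoffs as in \eqref{Eatlas}, and numbers $0<s_1<s_2<\cdots<1$. Put $m_n:=\max_{i\le n}\theta_i$ and $W_n:=\{m_n>s_n\}$. The space $M\times E^{n-1}$ will be taken with the map $x\mapsto(x,0)$. By \eqref{Eatlas},
\[
  \Theta^n_x(y,v):=(\phi_n(y)-\phi_n(x),v)
\]
is an isomorphism from $M\times E^{n-1}$ to $E^n$ over $X_n$. We construct isomorphisms $\Phi^n$ between the same spaces over $W_n$ such that, for $n\ge2$,
\begin{equation}\label{Eind}
  \Phi^n=\Phi^{n-1}\times\id\quad\text{over }W_n\cap\{\theta_n=0\}.
\end{equation}

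Let $\Phi^1:=\Theta^1$. Given $\Phi^{n-1}$, apply Proposition \ref{Psw} to the automorphism
\[
  k:=\Phi^{n-1}\Theta^{-1}\quad\text{of }E^{n-1}\text{ over }W_{n-1}\cap X_n,
\]
where $\Theta$ is given by the formula for $\Theta^n$ with $v\in E^{n-2}$. Identifying $\ell_p(E^{n-1})$ with $E$, we get an automorphism $\tilde k$ of $E^n$. Choose $s\in(s_{n-1},s_n)$ and a Lipschitz function $t:M\to[0,1]$ equal to $0$ where $m_{n-1}\ge s_n$ and to $1$ where $m_{n-1}\le s$. For $x\in W_n$, put
\[
  \Phi^n_x:=\begin{cases}
    \Phi_x^{n-1}\times\id & \text{if }\theta_n(x)<s,\\
    \Theta^n_x & \text{if }m_{n-1}(x)<s,\\
    \tilde k_{x,t(x)}\Theta^n_x & \text{if }\theta_n(x)>s_{n-1}\text{ and }m_{n-1}(x)>s_{n-1}.
  \end{cases}
\]
In the first case $m_{n-1}(x)>s_n$, so $x\in W_{n-1}$ and $t(x)=0$. In the second case $\theta_n(x)>s_n$, so $x\in X_n$, and $t(x)=1$. These two cases exclude each other, and each agrees with the third where they overlap. Since $\theta_n$ and $m_{n-1}$ are Lipschitz and $s_{n-1}<s$, the gluing principle applies. Thus $\Phi^n$ is an isomorphism, and \eqref{Eind} holds.

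Multiplying by the identity in the remaining coordinates, regard each $\Phi^n$ as an isomorphism from $M\times\ell_p(E)=M\times E$ to $\ell_p(E)=E$. Every point has an open neighborhood $G$ such that, for some $N$, we have $m_N=1$ on $G$ and $\theta_n=0$ on $G$ for $n>N$. By \eqref{Eind}, the germs $\Phi^n$ with $n\ge N$ coincide over $G$. So we have isomorphisms over the members of an open cover of $M$ which agree over the intersections.

Take a locally finite closed cover $(D_i)$ with each $D_i$ contained in one such set $G_i$, and fix a representative of the germ over $G_i$. Let $\Phi(x,y,v)$ be the common value of the representatives with $x\in D_i$, wherever these are all defined and equal. A point near $x_0$ lies only in sets $D_i$ which contain $x_0$, and the finitely many corresponding representatives agree near $(x_0,x_0,0)$. Hence $\Phi$ coincides with one of them near that point. The inverse germs are treated in the same way. We obtain LIP maps $\hat\Phi$ and $\hat\Psi$ such that $\hat\Psi\hat\Phi=\id$ on an open set $O_1$ containing all $(x,x,0)$, and $\hat\Phi\hat\Psi=\id$ on an open set $O_2\supset M\times\{0\}$. Then $\hat\Phi$ maps $\Omega:=O_1\cap\hat\Phi^{-1}(O_2)$ lipeomorphically onto the open set $O_2\cap\hat\Psi^{-1}(O_1)$.
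\end{proof}

\section{\bf Open Embedding and Smoothing}

With Theorems \ref{Tstab} and \ref{Ttriv} at hand, the microbundle argument of \cite{Hen70b} can be carried out in the Lipschitz category.

\begin{theorem}\label{Topen}
Every Lipschitz manifold $M$ modelled on $E=\ell_p$, $1<p<\infty$, is lipeomorphic to an open subset of $E$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lemb}, we may assume that $M\subset O\subset E$, where $O$ is open and $r:O\to M$ is a LIP retraction. The set
\[
  \Omega':=\{(u,y,v)\in O\times M\times E\mid(r(u),y,v)\in\Omega\}
\]
is open in $E\times M\times E$. By Theorem \ref{Ttriv}, the map $(u,y,v)\mapsto(u,\Phi(r(u),y,v))$ is a lipeomorphism of $\Omega'$ onto the open subset
\[
  \{(u,w)\in O\times E\mid(r(u),w)\in\hat\Phi(\Omega)\}
\]
of $E\times E$. Since $\Omega'$ contains all points $(y,y,0)$, there is a positive LIP function $\eps$ on $M$ such that $\Omega'$ contains the open set
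\[
  \{(y+w,y,v)\mid y\in M,\ \|(w,v)\|<\eps(y)\}.
\]
A radial change of the variable $(w,v)$ shows that this set is lipeomorphic to $M\times E\times E$, and hence to $M$ by Theorem \ref{Tstab}.
\end{proof}

\begin{corollary}\label{Csm}
Every Lipschitz manifold modelled on $\ell_p$, $1<p<\infty$, has a real analytic atlas which is Lipschitz compatible with the given one. If $p=2$, then any two compatible $C^\infty$ structures are diffeomorphic.
\end{corollary}

\begin{proof}
The map of Theorem \ref{Topen} is a compatible atlas with a single chart. The second assertion holds because homotopy equivalent separable $C^\infty$ Hilbert manifolds are diffeomorphic \cite{BK69}, \cite{EE70}, \cite{Mou68}.
\end{proof}

\section{\bf Classification by Homotopy Type}

For $p=2$, the classification can be deduced from Theorem \ref{Topen} and the smooth theory. We give a direct proof for all $p$. It follows Mazur's stable equivalence theorem \cite{Maz61} and Siebenmann's uniqueness argument for open regular neighborhoods \cite{Sie73}.

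Let $Z$ be a metric space, $F$ a normed space, and $\alpha:Z\to(0,m]$ a LIP function. Piecewise linear interpolation along rays gives a lipeomorphism of $Z\times F$ which preserves the first coordinate $y$, maps $\{\|z\|<m\}$ onto $\{\|z\|<\alpha(y)\}$, and is the identity where $\|z\|\le\alpha(y)/2$ or $\|z\|\ge m+1$. We call it a {\it squeeze}. A suitable squeeze moves $Z\times\Bo(m)$ into any given neighborhood of $Z\times\{0\}$.

Let $P\subset E$ be open, and let $C\subset P$ be relatively closed. A lipeomorphism of $P\times E$ is called {\it admissible} if it is the identity near $C\times\{0\}$ and outside $P\times\Bo(R)$ for some $R$. The admissible maps form a group.

\begin{lemma}\label{Leng}
Assume that $C$ is a strong deformation retract of $P$. Then, for every open set $W$ with $C\subset W\subset P$ and every $m>0$, there is an admissible map which sends $P\times\Bo(m)$ into $W\times\Bo(1)$.
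\end{lemma}

\begin{proof}
By composing with a squeeze on each side, it suffices to send $P\times\{0\}$ into $W\times\Bo(2)$.

Let $D:P\times[0,1]\to P$ be a strong deformation retraction onto $C$. Choose a continuous $\delta>0$ on $P$ such that $D(y,t)+B(\delta(y))$ lies in $P$ for all $t$, and in $W$ for $t=1$. For $y$ near any given point, there is a single $E$-valued polynomial $\gamma$ with $\gamma(0)=0$ and $\|y+\gamma(t)-D(y,t)\|<\delta(y)$ for all $t$. A LIP partition of unity then yields a map $H$ with $H(y,0)=y$ and $\|H-D\|<\delta$, such that $H$ and $\partial_tH$ are LIP. It takes values in $P$, and $H(y,1)\in W$ for all $y$. The set $W_1:=\{y\mid H(y,t)\in W\text{ for all }t\}$ is an open neighborhood of $C$.

For $b\in P$, put $\varrho(b,t):=\min\{1,\dist(H(b,t),E\setminus P)\}$. Let $\Gamma_{b,t}$ be the solution map, from time $0$ to time $t$, of
\[
  y'=\Big(1-\frac{\|y-H(b,t)\|}{\varrho(b,t)}\Big)^+\partial_tH(b,t).
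\]
The right side vanishes for $y\notin P$. It is bounded and Lipschitz in $(b,t,y)$ when $b$ stays near a given point. Hence $\Gamma_{b,t}$ is a bijection of $P$, and $\Gamma_{b,t}^{\pm1}(y)$ is LIP in $(b,t,y)$ by Gronwall's inequality. Moreover, $\Gamma_{b,t}(b)=H(b,t)$.

By Lemma \ref{Lemb}, there are a LIP map $j:P\to S$ with closed image, an open set $O\supset j(P)$, and a LIP map $r:O\to P$ with $rj=\id$. Choose a LIP function $\vartheta:E\to[0,1]$ equal to $1$ on $j(P)$ and supported in
\[
  \{z\mid\tfrac12<\|z\|<2,\ z/\|z\|\in O\}.
\]
Choose also a LIP function $\lambda:P\to[0,1]$ equal to $0$ near $C$ and to $1$ off $W_1$. Define
\[
  \kappa_1(y,z):=\big(y,\ z+(1-\tfrac12\|z\|)^+\lambda(y)j(y)\big),\qquad
  \kappa_2(y,z):=\big(\Gamma_{r(z/\|z\|),\vartheta(z)}(y),\ z\big),
\]
where $\kappa_2(y,z):=(y,z)$ if $\vartheta(z)=0$. Both maps are admissible, the first being invertible by the contraction principle. We have
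\[
  \kappa_2\kappa_1(y,0)=\big(H(y,t),\lambda(y)j(y)\big),\qquad t:=\vartheta(\lambda(y)j(y)).
\]
Either $y\in W_1$ or $t=1$. In both cases this point lies in $W\times\Bo(2)$.
\end{proof}

\begin{theorem}\label{Tclass}
Every homotopy equivalence $f:M\to N$ between Lipschitz manifolds modelled on $E=\ell_p$, $1<p<\infty$, is homotopic to a lipeomorphism.
\end{theorem}

\begin{proof}
By Theorem \ref{Topen}, we may assume that $M$ and $N$ are open in $E$. After a small homotopy, given by a partition of unity, $f$ is LIP. For $x\in M$, put
\[
  \omega(x):=1/\min\{1,\dist(x,E\setminus M)\},\qquad
  \eps(x):=\tfrac12\min\{1,\dist(f(x),E\setminus N)\}.
\]
Let $P:=N\times E\times\R$. For $\zeta=(w,s)\in E\times\R$, define
\[
  \mu(x,\zeta):=(f(x),x,\omega(x))+\frac{\eps(x)}{1+\|\zeta\|}(w,0,s).
\]
This is a lipeomorphism of $M\times E\times\R$ onto an open subset of $P$. Since $\omega$ tends to infinity at the boundary of $M$, the sets $\mu(M\times B(R))$ are closed in $P$. The inclusion of $C:=\mu(M\times\{0\})$ into $P$ is a homotopy equivalence because $f$ is one. It is also a closed cofibration, as $C$ and $P$ are absolute neighborhood retracts. So $C$ is a strong deformation retract of $P$.

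Put $T_k:=\mu(M\times\Bo(k))\times\Bo(k)$. We construct admissible maps $g_k$ of $P\times E$ such that $g_1=\id$ and
\begin{equation}\label{Eexh}
  g_{k+1}=g_k\ \text{ on }T_k,\qquad g_{k+1}(T_{k+1})\supset P\times\Bo(k).
\end{equation}
Given $g_k$, choose $m\ge k+1$ so that $g_k$ is the identity outside $P\times\Bo(m)$. By Lemma \ref{Leng}, some admissible $\kappa$ maps $P\times\Bo(m)$ into $T_1$. Let $V$ be a neighborhood of $C\times\{0\}$ on which $\kappa$ is the identity. Give $F:=(E\times\R)\times E$ the maximum of the norms of its two factors. A squeeze of $M\times F$, transferred by $\mu\times\id$ and extended by the identity, gives an admissible $\gamma$ which is the identity off $T_{k+1}$ and maps $T_k$ into $V$. Then $h:=\gamma^{-1}\kappa\gamma$ is the identity on $T_k$ and maps $P\times\Bo(m)$ into $T_{k+1}$. Hence $g_{k+1}:=g_kh^{-1}$ satisfies \eqref{Eexh}.

By \eqref{Eexh}, $g:=\lim_kg_k$ is a lipeomorphism of $\bigcup_kT_k$ onto $P\times E$ which fixes $C\times\{0\}$. Thus $g\circ(\mu\times\id)$ is a lipeomorphism of $M\times F$ onto $N\times F$, and it sends $(x,0)$ to a point with first coordinate $f(x)$. Since $F$ is isomorphic to $E$, applying Theorem \ref{Tstab} to $M$ and to $N$ completes the proof.
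\end{proof}

\begin{corollary}
Let $1<p<\infty$. Every separable metrizable topological manifold modelled on $\ell_p$ has exactly one Lipschitz structure modelled on $\ell_p$, up to lipeomorphism. Every contractible Lipschitz manifold modelled on $\ell_p$ is lipeomorphic to $\ell_p$.
\end{corollary}

\begin{proof}
The space $\ell_p$ is homeomorphic to $\ell_2$. So, by \cite{Hen70a}, the topological manifold is homeomorphic to an open subset of $\ell_p$, which gives existence. The remaining assertions follow from Theorem \ref{Tclass}.
\end{proof}

\end{document}
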